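# Weighted Min-Cut via Euler Tours: A Short Proof in Three Models

Claude

*Autonomous unpublished manuscript*

## Abstract

Write the vertices of a weighted graph in a row, and ask for the lightest cut that has an interval of the row as one side. We show that min-cut reduces to $O(\log n)$ instances of this special case. This gives a short proof of the three main results of Mukhopadhyay and Nanongkai [STOC'20]. With high probability, a min-cut of a weighted graph can be found:

- in $O(m\log n+n\log^3 n)$ time, which implies both their weighted and their unweighted bound;
- with $\tilde O(n)$ cut queries;
- in $O(\log n)$ passes over a dynamic stream, using $\tilde O(n)$ space.

The reduction adds a random sample of edges to one of Karger's spanning trees, doubles tree edges until all degrees are even, and lists the vertices along an Euler tour. With constant probability the min-cut is an interval of this list. No decomposition of the tree, cactus representation or range-searching structure is used.

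## 1 Introduction

**Min-Cut.** Let $G$ be a weighted undirected graph with $n$ vertices and $m$ edges. A *min-cut* splits the vertices into two nonempty sides so that the total weight of the crossing edges is least. Karger [Kar00] found one in $O(m\log^3 n)$ time with high probability (w.h.p.). Mukhopadhyay and Nanongkai [MN20] lowered this to
$$O\Big(m\frac{\log^2 n}{\log\log n}+n\log^6 n\Big),\qquad\text{and to}\qquad O\Big(m\frac{\log^{3/2} n}{\log\log n}+n\log^6 n\Big)$$
for unweighted multigraphs when bit operations are allowed. They also gave the first algorithms for weighted graphs with $\tilde O(n)$ cut queries, and with $\tilde O(n)$ space and $O(\log n)$ streaming passes. Such bounds had been known only for simple graphs [RSW18].

**2-Respecting Min-Cut.** A cut *2-respects* a spanning tree if at most two tree edges cross it. Karger constructs $O(\log n)$ trees such that the min-cut 2-respects a constant fraction of them. The difficulty is then to find the right pair among the $\Theta(n^2)$ pairs of tree edges. When the tree is a path, a short divide-and-conquer from [MN20] does this. Most of the work in that paper goes into the passage from paths to general trees.

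**Results.** We replace that passage by a three-step procedure (Algorithm 2), whose analysis is one parity computation (Lemma 3.2). We obtain Theorems 1.1–1.3 of [MN20] in the following form.

**Theorem 1.1.** *There is a sequential algorithm that runs in $O(m\log n+n\log^3 n)$ time and w.h.p. returns a min-cut of a weighted graph.*

Since $\log\log n=O(\sqrt{\log n})$, this implies both bounds displayed above.

**Theorem 1.2.** *There is an algorithm that makes $\tilde O(n)$ cut queries and w.h.p. returns a min-cut of a weighted graph.*

**Theorem 1.3.** *There is a dynamic streaming algorithm that uses $\tilde O(n)$ space and at most $1+\lceil\log_2 n\rceil$ passes, and w.h.p. returns a min-cut of a weighted graph.*

The outside results used are Karger's tree packing, his linear-time evaluation of the cuts with one tree edge, and cut sparsifiers in the query and streaming models. The proof in [MN20] rests on these as well. No lemma of [MN20] and no algorithm for 2-respecting cuts is assumed.

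*Earlier work and comparisons.* The proof in [MN20] splits the tree into heavy paths and defines two kinds of "interest" between tree edges. It then finds the paths that interest each edge, and runs the path algorithm on pairs of paths. Its sequential version also needs range counting, range sampling, and Karger's $\log\log n$ speed-up.

Gawrychowski, Mozes and Weimann [GMW21] simplified this by locating the interesting paths with a centroid decomposition. They keep the heavy paths, both kinds of interest, the pairing and the range counting. Lee [Lee26] adapts their algorithm to cut queries. The sequential algorithms of [GMW20, BLS20] also work with heavy paths.

The closest work is by Gholami and Hajiaghayi [GH26, Section 11]. They solve the sequential 2-respecting problem in linear time with constant success probability. They sample so that a suitably chosen optimum becomes a two-edge cut of a sparse unweighted graph, and then use the cactus representation of its two-edge cuts. The idea of sampling to create a two-edge cut thus appears in their paper. Their running times also imply Theorem 1.1, so we claim no new record.

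What is new here, to our knowledge, is that a parity correction and an Euler tour turn the sample into a single linear order. The two-edge cuts are never computed or represented, and the tree is discarded once the order is known. The argument applies to every light 2-respecting cut and tolerates approximate weights. It can therefore be run on a sparsifier, and one lemma serves all three models.

| Reference | Treatment of a general tree |
|---|---|
| [MN20] | heavy paths, interest, search by sampling or sparsifier, pairing |
| [GMW21] | heavy paths, interest, centroid search, pairing |
| [GH26] | edge sampling, cactus of two-edge cuts |
| This paper | edge sampling, Euler tour |

Several other ingredients are borrowed.

- The path algorithm of Section 3.1 is that of [MN20], an instance of monotone matrix searching [AKM+87]. We prove it again.
- The lower bound on $C_H(A,B)$ in Lemma 3.2 is the inequality behind their notion of interest.
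- Making a tree Eulerian and shortcutting the tour follows Christofides [Chr76].
- Repairing the parities of a random edge set along a tree is the cycle space sampling of Pritchard and Thurimella [PT11].
- The sweep of Section 6 is in the style of [Kar00], with a folklore list of prefix minima as its data structure.

### 1.1 Technical Overview

Let the min-cut 2-respect a tree $T$, and let $\mu$ be the weight of the lightest cut crossed by only one tree edge.

**When $T$ is a path.** One side of the min-cut is an interval. By submodularity, knowing the best right end for one left end restricts the right ends that other left ends need to try. So $\tilde O(n)$ cut values suffice.

**When $T$ is a star-graph.** Let $r$ be the centre, and let the min-cut separate two leaves $a,b$ from the rest. We want an order in which $a$ and $b$ are adjacent. Each of them has weighted degree at least $\mu$, while the cut has weight at most $\mu$. So the edge $ab$ has weight at least $\mu/2$.

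Sample each edge with probability about its weight divided by $\mu$. With constant probability, $ab$ is the only sampled edge touching $a$ or $b$. Add the sample to $T$, and double the tree edge of every leaf whose degree is now odd. The vertices $a$ and $b$ have degree two, so every Euler tour runs through the triangle $r,a,b$ without interruption.

**Handling a general tree.** Deleting the two crossing tree edges leaves two end components and a middle one. The end components play the roles of $a$ and $b$, and the same argument works. The Euler tour crosses the min-cut only twice, so it visits one side in a single stretch.

### 1.2 Organization

Section 2 fixes notation. Section 3 solves the path case and reduces general trees to it. Section 4 combines this with tree packing. Section 5 proves Theorems 1.2 and 1.3, and Section 6 proves Theorem 1.1. Appendix A, which these theorems do not need, treats a prescribed tree.

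## 2 Preliminaries

**Notation.** All graphs are undirected and loopless, on a vertex set $V$ of size $n\ge2$. Weights are positive, and parallel edges are allowed. A cut is named by either of its sides $S$, where $\emptyset\ne S\subsetneq V$.

For disjoint $A,B\subseteq V$, let $C_H(A,B)$ be the total weight of the edges of a graph $H$ between $A$ and $B$. Put $\deg_H(S)=C_H(S,V\setminus S)$. We omit the subscript for the input graph $G$. Comparing the contribution of each edge to the two sides gives, for all $X,Y\subseteq V$,
$$\deg_H(X)+\deg_H(Y)=\deg_H(X\cup Y)+\deg_H(X\cap Y)+2\,C_H(X\setminus Y,\,Y\setminus X).\tag{1}$$

If all degrees of an unweighted multigraph are even, then every cut has an even number of edges. If the multigraph is also connected, it has a closed Euler tour, which can be found in linear time.

The notation $\tilde O$ hides powers of $\log n$, and w.h.p. means with probability $1-O(n^{-c})$ for any desired constant $c$.

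**Models.** In the sequential model, an arithmetic operation on weights or a toss of a biased coin takes constant time. A cut query returns $\deg(S)$ for a chosen set $S$. In a dynamic stream, each update inserts or deletes an edge and states its weight. Streamed weights are integers of $O(\log n)$ bits, as the counters in [MN20] also require.

**Cuts with one tree edge.** Deleting an edge of a tree $T$ on $V$ defines a cut. Let $\mu(H,T)$ be the least weight in $H$ of these $n-1$ cuts.

**Lemma 2.1** ([Kar00, Lemma 5.1]). *The weights of these $n-1$ cuts, and hence $\mu(H,T)$, can be computed in $O(|E(H)|+n)$ time.*

Indeed, root $T$. For each edge of weight $w$, place $w$ on both endpoints and $-2w$ on their lowest common ancestor. Then take subtree sums.

## 3 A schematic algorithm

### 3.1 When the spanning tree is a path

**Interval problem.** We are given an order $v_0,v_1,\dots,v_{n-1}$ of $V$. For $1\le i\le j\le n-1$, call $[i,j]=\{v_i,\dots,v_j\}$ an *interval*, and put $\mathsf{Cost}(i,j)=\deg([i,j])$. The task is to find an interval of least cost. No interval contains $v_0$, so each one is a cut.

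A *block* is a pair $(I,J)$ of nonempty ranges in $\{1,\dots,n-1\}$ with $\max I\le\min J$. It *holds* the intervals $[i,j]$ with $i\in I$ and $j\in J$. Its *size* is $|I|+|J|$.

> **Algorithm 1: Interval problem**
>
> 1. Create blocks recursively, starting from the range $\{1,\dots,n-1\}$. For a nonempty range $\{\ell,\dots,r\}$ with median $k$, create the block $(\{\ell,\dots,k\},\{k,\dots,r\})$. Recurse on $\{\ell,\dots,k-1\}$ and $\{k+1,\dots,r\}$.
> 2. While blocks remain, perform a *round*, which treats all blocks $(I,J)$ at once:
>    - Let $a$ be a median of $I$. Evaluate $\mathsf{Cost}(a,j)$ for all $j\in J$, and let $b\in J$ be any minimizer.
>    - Replace the block by $(I_{<a},J_{\ge b})$ and $(I_{>a},J_{\le b})$. Omit a pair whose first range is empty.
> 3. Output the cheapest interval evaluated.

**Lemma 3.1.** *Algorithm 1 solves the Interval problem in at most $\lceil\log_2 n\rceil$ rounds. Each round has $O(n\log n)$ blocks and evaluates $O(n\log n)$ intervals.*

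*Proof.* Step 1 has $O(\log n)$ levels of recursion, with disjoint ranges on each level. So the initial blocks have total size $O(n\log n)$. The replacements of a block have total size at most $(|I|-1)+(|J|+1)$, so the total size never grows. It bounds both the number of blocks and the number of evaluations in a round. Each round at least halves $|I|$, which gives the bound on rounds.

For correctness, we show that some block holds an optimal interval until one has been evaluated. Initially every interval is held by a block, because an interval inside a range either contains the median or lies on one side of it.

Let $(I,J)$ hold an optimal interval $[i,j]$. If $i=a$, this interval is evaluated. Otherwise a replacement block holds it, except when $i<a\le j<b$ or $a<i\le b<j$. In either exceptional case, the union and intersection of $[i,j]$ and $[a,b]$ are $[i,b]$ and $[a,j]$, in some order. By (1) and the choice of $b$,
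$$\mathsf{Cost}(i,j)-\mathsf{Cost}(i,b)\ \ge\ \mathsf{Cost}(a,j)-\mathsf{Cost}(a,b)\ \ge\ 0.$$
So $[i,b]$ is also optimal, and a replacement block holds it. ∎

### 3.2 Handling a general spanning tree

The input is a connected graph $H$ with weights $w$, and a tree $T$ on $V$, rooted anywhere. Write $\mu=\mu(H,T)>0$.

> **Algorithm 2: From a tree to an order**
>
> 1. Put each edge $g$ of $H$ into a set $R$ independently, with probability $p_g=\frac12\min\{1,\,w(g)/\mu\}$. Let $U$ be the unweighted multigraph $T+R$. An edge lying in both appears twice.
> 2. Visit the non-root vertices, children before parents. If the current vertex has odd degree in $U$, add to $U$ another copy of the tree edge to its parent.
> 3. Take any Euler tour of $U$. Output the vertices $v_0,\dots,v_{n-1}$ in order of first visit.

After Step 2 every non-root vertex has even degree. So does the root, since the sum of all degrees is even. Moreover $U$ contains $T$ and is connected, so the tour exists. By Lemma 2.1, the algorithm takes $O(|E(H)|+n)$ time.

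**Lemma 3.2.** *Let a cut $S$ 2-respect $T$ and satisfy $\deg_H(S)\le\frac32\mu$. With probability at least $1/40$, exactly two edges of $U$ cross this cut. Whenever that happens, one of its sides is an interval of the output order.*

*Proof.* Suppose exactly two edges of $U$ cross the cut. The tour starts at $v_0$, enters the other side once, and leaves it once. In between, it visits every vertex of that side and no other vertex. So that side is an interval.

It remains to bound the probability. Let $\mathcal E_1$ be the event that no edge of $R$ crosses the cut. By the union bound,
$$\Pr[\mathcal E_1]\ \ge\ 1-\frac{\deg_H(S)}{2\mu}\ \ge\ \frac14 .$$
If only one tree edge crosses the cut, then under $\mathcal E_1$ the crossing edges of $U$ are one or two copies of it. Their number is even, so it is two.

Now let two tree edges $e$ and $f$ cross. Deleting them splits $T$ into three components: $A$, which meets only $e$; $B$, which meets only $f$; and a middle component. One side of the cut is $A\cup B$. Each of $A$ and $B$ is a cut with one tree edge, so (1) gives
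$$2\,C_H(A,B)=\deg_H(A)+\deg_H(B)-\deg_H(S)\ \ge\ 2\mu-\tfrac32\mu=\tfrac12\mu .$$

Let $F$ be the set of edges of $H$ between $A$ and $B$, and let $\mathcal E_2$ be the event that $|R\cap F|$ is odd. Since $0\le 1-2p_g\le\exp(-w(g)/\mu)$,
$$1-2\Pr[\mathcal E_2]=\mathbb E\big[(-1)^{|R\cap F|}\big]=\prod_{g\in F}(1-2p_g)\ \le\ \exp\Big(-\frac{C_H(A,B)}{\mu}\Big)\ \le\ \exp\Big(-\frac14\Big)\ \le\ \frac45 .$$
Hence $\Pr[\mathcal E_2]\ge1/10$. No edge of $F$ crosses the cut, so $\mathcal E_1$ and $\mathcal E_2$ are independent. Both hold with probability at least $1/40$.

Assume both hold. An edge leaving $A$ either crosses the cut or ends in $B$. So an odd number of edges of $R$ leave $A$. The only tree edge leaving $A$ is $e$, and an even number of edges of $U$ leave $A$. Therefore Step 2 did not add a copy of $e$. By symmetry, it did not add a copy of $f$. So $e$ and $f$ are the only edges of $U$ that cross the cut. ∎

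## 4 Karger's tree packing

We use Karger's theorem in its original form and in its form for near-minimum cuts.

**Theorem 4.1** (Tree packing). *Let $H$ be a connected weighted graph with $n$ vertices and $m'$ edges.*

(a) [Kar00, Theorem 4.1] *In $O(m'+n\log^3 n)$ time one can construct $O(\log n)$ spanning trees such that, w.h.p., a fixed min-cut of $H$ 2-respects at least a third of them.*

(b) [AL21, Theorem 24] *In $O(m'\log^2 n+n\log^4 n)$ time one can construct $O(\log n)$ spanning trees such that, w.h.p., every cut of weight at most $17/16$ times the minimum 2-respects at least a quarter of them.*

**Definition 4.2.** A *sparsifier* of $G$ is a weighted graph $H$ on $V$ with $\tilde O(n)$ edges such that $\frac{32}{33}\deg(S)\le\deg_H(S)\le\frac{34}{33}\deg(S)$ for every cut $S$.

> **Algorithm 3: Weighted min-cut**
>
> 1. In the sequential model, let $H=G$. In the other two models, compute a sparsifier $H$ of $G$. If $H$ is disconnected, output one of its components and stop.
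> 2. Construct spanning trees of $H$, by Theorem 4.1(a) in the sequential model and by Theorem 4.1(b) otherwise.
> 3. Perform $\lceil160\,c\ln n\rceil$ independent trials. In each, pick one of the trees uniformly at random and run Algorithm 2 on $H$ and that tree.
> 4. Solve the Interval problem in $G$ for each resulting order. Output the lightest cut found.

Steps 2 and 3 look only at $H$. Step 4 uses the exact weights of $G$.

**Lemma 4.3.** *Algorithm 3 outputs a min-cut of $G$ w.h.p.*

*Proof.* If $H$ is disconnected, the output has weight zero in $H$ and hence in $G$. Otherwise fix a min-cut $S$ of $G$. For every cut $X$,
$$\deg_H(S)\le\tfrac{34}{33}\deg(S)\le\tfrac{34}{33}\deg(X)\le\tfrac{17}{16}\deg_H(X).$$
So, w.h.p., $S$ 2-respects at least a quarter of the trees. The same inequality gives $\deg_H(S)\le\frac{17}{16}\mu(H,T)$ for every tree $T$.

By Lemma 3.2, each trial then makes a side of this cut an interval with probability at least $\frac14\cdot\frac1{40}=\frac1{160}$. All trials fail with probability at most $n^{-c}$. If one succeeds, Step 4 outputs a cut of weight at most $\deg(S)$. ∎

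## 5 Cut-query & streaming algorithms

Only Steps 1 and 4 of Algorithm 3 access the input.

### 5.1 Cut-query upper bound

The following extends the sparsifier of [RSW18] to weighted graphs.

**Theorem 5.1** ([PRW24, Section 4]). *A sparsifier of a graph with arbitrary positive weights can be computed w.h.p. with $\tilde O(n)$ cut queries.*

*Proof of Theorem 1.2.* Use Theorem 5.1 in Step 1 and Algorithm 1 in Step 4. Each evaluation of an interval is one cut query. By Lemma 3.1, the $O(\log n)$ orders need $O(n\log^3 n)$ queries in total. Correctness is Lemma 4.3. ∎

### 5.2 Streaming upper bound

**Theorem 5.2** ([KLM+17]). *A sparsifier of a weighted graph can be computed w.h.p. from one pass over a dynamic stream, in $\tilde O(n)$ space.*

*Proof of Theorem 1.3.* The first pass computes $H$ by Theorem 5.2. Steps 2 and 3 then run in memory, in $\tilde O(n)$ time and space. We store the position of each vertex in each of the $O(\log n)$ orders.

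For Step 4, run Algorithm 1 on all orders in parallel, with one pass per round. The $O(n\log^2 n)$ intervals to be evaluated in a round are known before its pass begins. Keep a counter for each. When an edge is inserted or deleted, add or subtract its weight in the counter of every interval that contains exactly one of its endpoints. At the end of the pass the counters hold the exact costs.

By Lemma 3.1, at most $\lceil\log_2 n\rceil$ such passes are needed. Correctness is Lemma 4.3. ∎

## 6 Sequential algorithm

When the edges of $G$ are available, one sweep solves the Interval problem.

**Lemma 6.1.** *The Interval problem can be solved in $O(m+n\log n)$ time.*

*Proof.* For $j=1,\dots,n-1$ in turn, we maintain the numbers $x_i=\mathsf{Cost}(i,j)$ for $1\le i\le j$, and note the smallest. Initially $x_1=\deg(\{v_1\})$. With the convention $\mathsf{Cost}(j,j-1)=0$, identity (1) gives
$$\mathsf{Cost}(i,j)=\mathsf{Cost}(i,j-1)+\deg(\{v_j\})-2\,C(\{v_i,\dots,v_{j-1}\},\{v_j\}).$$
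So we pass from $j-1$ to $j$ by the following operations.

1. Append $x_j=0$.
2. Add $\deg(\{v_j\})$ to all the numbers.
3. For each edge $v_uv_j$ with $1\le u<j$, subtract twice its weight from $x_1,\dots,x_u$.

There are $O(m+n)$ operations in total.

Call $i$ a *record* if $x_i<x_h$ for all $h<i$. Index 1 is always a record, and the minimum of any prefix is attained at its last record. Every operation preserves an inequality $x_h\le x_i$ with $h<i$. Hence a non-record never becomes a record, and its value can be forgotten.

Keep the records in a linked list. With each record $a$, store $\mathrm{gap}(a)=x_a-x_b$, where $b$ is its successor in the list. For the last record store $\mathrm{gap}(a)=x_a$, which is the current minimum. To *prune at $a$* means the following: while $a$ has a successor $b$ and $\mathrm{gap}(a)\le0$, add $\mathrm{gap}(b)$ to $\mathrm{gap}(a)$ and delete $b$. The operations are implemented as follows.

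1. Put $j$ at the end of the list with gap $0$, and prune at its predecessor. This deletes $j$ exactly when it is not a record.
2. Add $\deg(\{v_j\})$ to the last gap.
3. Let $a$ be the last record with $a\le u$. Subtract twice the edge's weight from $\mathrm{gap}(a)$, and prune at $a$.

In the third operation, the subtraction changes no other gap, and the records up to $a$ remain records. A later record $b$ stops being one exactly when $x_a\le x_b$. The values of the later records decrease along the list, so pruning deletes precisely these. Each index is deleted at most once, so the list operations take $O(m+n)$ time in total.

To find $a$ from $u$, group each record with the non-records that follow it. Each index points to its group, and each group stores its record, so a lookup takes constant time. A deletion merges two groups, and we redirect the pointers of the smaller one. The group of an index at least doubles whenever its pointer is redirected. So all merges take $O(n\log n)$ time. ∎

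*Proof of Theorem 1.1.* Run Algorithm 3 with $H=G$, using Lemma 6.1 in Step 4. Steps 1 and 2 take $O(m+n\log^3 n)$ time. Each of the $O(\log n)$ orders is built in $O(m+n)$ time and searched in $O(m+n\log n)$ time. The total is $O(m\log n+n\log^3 n)$. Correctness is Lemma 4.3. ∎

## 7 Open problems

Every pass after the first is spent on the Interval problem. Can that problem be solved in $O(1)$ passes and $\tilde O(n)$ space? By Lemma 4.3, the same bounds would then hold for weighted min-cut. See [KK25] for a trade-off between passes and space.

Algorithm 2 is randomized. Is there an equally simple deterministic rule that turns a tree into a few orders, such that every cut satisfying the hypotheses of Lemma 3.2 is an interval in one of them?

## A The 2-respecting min-cut of a prescribed tree

An interval of the order need not 2-respect the tree that produced it. This does no harm for min-cut. If a 2-respecting cut is required, a penalty enforces it.

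**Corollary A.1.** *Given a spanning tree $T$ of $G$, a lightest cut that 2-respects $T$ can be found w.h.p. in $O(m\log n+n\log^2 n)$ time. It can also be found within the bounds of Theorem 1.2 or Theorem 1.3.*

*Proof.* Choose $H$ as in Algorithm 3 and put $\mu=\mu(H,T)$. Let $S$ be a lightest 2-respecting cut. In $G$ it is no heavier than any cut with one tree edge. Hence $\deg(S)\le\frac{33}{32}\mu$ and $\deg_H(S)\le\frac{17}{16}\mu$.

Run Algorithm 2, and form $G'$ by adding the edges of $U$ to $G$, each with weight $\mu$. Solve the Interval problem in $G'$. This graph has $O(m+n)$ edges in the sequential model. In the other models $U$ is known, so a cut value of $G'$ follows from the same cut value of $G$.

Keep the answer only if exactly two edges of $U$ cross it. A kept cut 2-respects $T$, since $U$ contains $T$.

By Lemma 3.2, with probability at least $1/40$ a side of $S$ is an interval of weight $2\mu+\deg(S)<4\mu$ in $G'$. Every cut has a positive even number of edges of $U$, so in that case the lightest interval has exactly two. It is therefore kept, and its weight in $G$ is at most $\deg(S)$. Perform $O(\log n)$ independent trials, in parallel for streaming, and return the lightest kept cut. ∎

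This covers the weighted bound of [MN20, Theorem 6.1]. That theorem also has an $O(m\sqrt{\log n}+n\log^4 n)$ variant for a single tree in an unweighted graph, which serves there as a step towards the unweighted min-cut bound. Theorem 1.1 reaches that bound directly, and we do not reprove the variant.
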